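\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{$D_{s3}^*(2860)$, $D_{s1}^*(2860)$ and $D_{s1}^*(2700)$
beyond the oscillator approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assignments of the excited $c\bar s$ mesons rest on decay widths computed
with selected wavefunctions. We derive bounds in the $^3P_0$ model that hold
for whole classes of wavefunctions. For Cornell-type potentials, with
nonrelativistic or relativistic kinetic energy, we prove that the lowest state
in each partial wave is a \emph{positive} superposition of oscillator
wavefunctions, whose mean size is limited by the string tension. Let
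$\cR=\Gamma(D^*K)/\Gamma(DK)$. We find: (1) the $F$-wave amplitude of the
$1^3D_3$ state has no node, and it limits the momentum dependence of the
$1^3D_1$ amplitude; (2) with the standard $D$, $D^*$ and $K$ wavefunctions,
every such $c\bar s$ potential with string tension at least $0.162$ GeV$^2$
gives $0.30<\cR<0.78$ for $1^3D_3$ and $0.20<\cR<0.71$ for $1^3D_1$ at
2.86 GeV; (3) under the same conditions a $1^3D_1$ state at 2.71 GeV has
$\cR<0.50$, against the measured $0.91\pm0.18$; (4) for an arbitrary parent
wavefunction the $DK$ and $D^*K$ amplitudes fill an ellipse, which we
determine exactly.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The LHCb Collaboration has resolved $D_{sJ}(2860)$ into two resonances
\cite{lhcb}. The spin-3 state has mass $2860.5\pm7.0$ MeV and width $53\pm10$
MeV. The spin-1 state has mass $2859\pm27$ MeV and width $159\pm80$ MeV. The
vector meson $D_{sJ}(2715)$, now called $D_{s1}^*(2700)$, has mass $2714\pm5$
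MeV and width $122\pm10$ MeV \cite{pdg}. For the ratio
$\cR=\Gamma(D^*K)/\Gamma(DK)$, Babar found $0.91\pm0.18$ for $D_{s1}^*(2700)$
and $1.10\pm0.24$ for the unresolved peak at 2.86 GeV \cite{babar}. Errors are
added in quadrature.

Zhang, Liu, Deng and Zhu studied these states in the $^3P_0$ model
\cite{zldz}. They preferred $1^3D_1$ for the lighter state, and allowed
$1^3D_3$ or $2^3P_0$ for the heavier one. The $D^*K$ signal has since removed
the $0^+$ option. Later work favors a mainly $2^3S_1$ state at 2.71 GeV and two
$1D$ states at 2.86 GeV \cite{colangelo,song,gm}. Recent analyses use an
unquenched quark model \cite{ni}, or an effective Lagrangian with fitted
$1/m_c$ corrections \cite{yu}.

The calculations of Refs.~\cite{zldz,song,gm} use harmonic oscillator
wavefunctions. The resulting uncertainty is usually estimated by varying the
radius of the parent. Such a scan does not test the shape of the wavefunction,
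and a numerical solution tests one potential at a time. Neither shows what the
model can and cannot accommodate.

In this work we answer that question for the $1^3D_1$ and $1^3D_3$ states,
the natural-parity members of the doublets $(1^-,2^-)$ and $(2^-,3^-)$. We
treat three cases.
\begin{itemize}
\item[I.] All mesons have exact potential-model wavefunctions, and $D$ and
$D^*$ share one.
\item[II.] The parent has an exact potential-model wavefunction. The daughters
have the oscillator wavefunctions of Refs.~\cite{zldz,song}, in which the
hyperfine force makes $D^*$ larger than $D$.
\item[III.] The daughters are as in case II, and the radial wavefunction of the
parent is arbitrary.
\end{itemize}
Cases I and II rest on a positivity property of bound states,
Theorem~\ref{t1}. To our knowledge this property and the decay bounds are new.

Section~\ref{sec2} sets up the model and the wavefunctions.
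Sections~\ref{sec3}--\ref{sec5} contain the bounds, and Section~\ref{sec6}
evaluates them. We compare with experiment in Section~\ref{sec7}. The longer
calculations are in the Appendices.

\section{The $^3P_0$ model}\label{sec2}

\subsection{Decay widths}

We use the $^3P_0$ model \cite{micu} with the interaction
$2m_q\gamma\int d^3x\,\bar\psi\psi$ in the nonrelativistic limit \cite{abs}.
Let $A(c\bar s)$ decay at rest into $B=D^{(*)}$ with momentum $\bm P$ and
$C=K$. The charm spin is a spectator. A $^3L_J$ state with $J=L\pm1$ has
light-quark angular momentum $j=L\pm\frac12$, so its wavefunction is
$u(k)\Omega_{jL}(\hat{\bm k})$, where $\Omega_{jL}$ is a spinor harmonic and
$\int k^2|u|^2dk=1$. The reduced amplitude $h$ is defined by
\begin{equation}\label{h}
\int d^3k\;\psi_B(\bm k-x_B\bm P)\,\psi_C(\bm k-x_C\bm P)\;
\bm\sigma\cdot(\bm k-\bm P)\,u(k)\Omega_{jL}(\hat{\bm k})
=h\,\Omega_{jJ}(\hat{\bm P}),
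\end{equation}
with $x_B=m_c/(m_c+m_q)$ and $x_C=m_s/(m_s+m_q)$. Summed over the two charge
modes, the width is
\begin{equation}\label{width}
\Gamma=8\pi\gamma^2\,w\,\Phi\,|h|^2,\qquad \Phi=PE_BE_C/M_A .
\end{equation}
The spin weights $w$ for $(DK,D^*K)$ are $(\frac37,\frac47)$ for $^3D_3$,
$(\frac23,\frac13)$ for $^3D_1$ and $(\frac13,\frac23)$ for $^3S_1$ \cite{iw}.
We write $t=P^2$. A star marks quantities in the $D^*K$ channel, and
$\Delta=t-t^*>0$.

\subsection{Wavefunctions}

A function $f$ on $(0,\infty)$ is \emph{completely monotone} if
$(-1)^nf^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem, these are the
Laplace transforms of positive measures. The class is closed under products
and finite pointwise limits \cite{ssv}.

Consider $H=T(k^2)+V(r)$, where $T=k^2/2\mu$ or
$T=\sqrt{k^2+m_1^2}+\sqrt{k^2+m_2^2}$. In both cases $T'$ is completely
monotone and $T'(0)=1/2\mu$, with $\mu>0$ the reduced mass. We say that $V$ is
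of \emph{Cornell type} if
\begin{equation}\label{class}
V(r)=v(r^2)\quad\text{with $v'$ completely monotone.}
\end{equation}
Up to a constant, this includes every positive combination of
\[
r^p\ \ (0<p\le2),\qquad \ln r,\qquad 1-e^{-\beta r},\qquad -\frac1r,\qquad
-\frac{{\rm erf}(\beta r)}{r},\qquad -e^{-\beta^2r^2}.
\]
It thus covers linear and screened confinement, bare and smeared Coulomb terms,
and the attractive hyperfine term of a pseudoscalar meson.

We make the usual regularity assumptions. The potential is $O(1/r)$ at the
origin. Its negative part is form-bounded by $T$ with relative bound below
one, which only excludes a critical or stronger Coulomb term in the
relativistic case. The lowest level in the partial wave is a discrete
eigenvalue with a unique radial function.

\begin{theorem}\label{t1}
For a Cornell-type potential, the lowest state with orbital angular momentum
$L$ has, up to a phase, the form
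\begin{equation}\label{mix}
\psi(\bm k)=\cY_{Lm}(\bm k)\int_0^\infty e^{-ak^2/2}\,d\rho(a),\qquad
d\rho\ge0,
\end{equation}
where $\cY_{Lm}(\bm k)=k^LY_{Lm}(\hat{\bm k})$.
\end{theorem}

\pf Write the position-space wavefunction as $\cY_{Lm}(\bm r)f(r)$ and put
$d=2L+3$. By Bochner's relation \cite{sw}, its Fourier transform is
$(-i)^L\cY_{Lm}(\bm k)\hat f(k)$, where $\hat f$ is the $d$-dimensional
transform of $f$. So $H$ acts as $T+V$ on radial functions in
$L^2(\mathbb R^d)$. Let $\mathcal C$ be the cone of those functions that are
completely monotone in $r^2$.

(i) $\mathcal C$ is closed. An $L^2$-convergent sequence has a subsequence
that converges almost everywhere. Its members are convex in $r^2$, so it
converges at every $r>0$, and the limit is completely monotone.

(ii) The Fourier transform preserves $\mathcal C$. It maps Gaussians to
Gaussians, which proves the claim when the Bernstein measure has compact
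support in $(0,\infty)$. Truncating a general measure gives convergence in
$L^2$, and (i) applies.

(iii) For $\tau>0$ the function $y=e^{-\tau v}$ obeys $-y'=\tau v'y$. By
induction with the Leibniz rule, it is completely monotone. The same holds for
$e^{-\tau T}$. The potential $V_\epsilon=v(r^2+\epsilon)$ is bounded below,
so $e^{-\tau V_\epsilon}$ preserves $\mathcal C$. By (ii), so does
$e^{-\tau T}$.

(iv) The Trotter formula for form sums now shows that
$e^{-\tau(T+V_\epsilon)}$ preserves $\mathcal C$. As $\epsilon\downarrow0$,
these forms decrease to the closed form of $H$ on a common domain. The
semigroups therefore converge strongly \cite{rs}, and $e^{-\tau H}$ preserves
$\mathcal C$.

(v) Let $f$ be the normalized lowest state and $E$ its energy. Gaussians span
a dense subspace, so $(f,g)\ne0$ for some Gaussian $g$. Then
$(f,g)f=\lim_{\tau\to\infty}e^{-\tau(H-E)}g$ lies in $\mathcal C$. By (ii), so
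does its Fourier transform. \eop

The use of an invariant cone follows the Perron--Frobenius method \cite{rs}.
Writing the exponential of a Coulomb interaction as a mixture of Gaussians is
a device from polaron theory \cite{polaron}. Kinetic energies with completely
monotone derivative are studied in Ref.~\cite{hl}.

The variable $a$ is the squared oscillator radius, the $R^2$ of
Ref.~\cite{zldz}. Define its moments and mean values by
$M_n=\int a^nd\rho$ and $\bar a_n=M_{n+1}/M_n$.

\begin{theorem}\label{t2}
If in addition $V'(r)\ge\sigma_s>0$ for all $r$, then
\begin{equation}\label{size}
\bar a_n\le\left[\frac{\sqrt2\;\Gamma(L+n+\frac52)}
{\mu\sigma_s\,\Gamma(L+n+2)}\right]^{2/3}.
\end{equation}
This holds for $n=0$ with either kinetic energy, and for every integer
$n\ge0$ with the nonrelativistic one.
\end{theorem}

The proof is in Appendix A. The hypothesis holds for $\sigma_sr$ plus any
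Cornell-type term. In particular the bound does not depend on $\alpha_s$.

\subsection{Decay amplitudes}

Let $a,b,c$ be the variables of Eq.~(\ref{mix}) for $A,B,C$, and define
\begin{gather}
s=b+c,\quad S=a+s,\quad U=bx_B+cx_C,\quad Q=bx_B^2+cx_C^2,\quad \eta=U/S,
\nonumber\\
\lambda(a,b,c)=Q-\frac{U^2}{S}
=\min_y\big[ay^2+b(x_B-y)^2+c(x_C-y)^2\big].\label{lam}
\end{gather}
The last form shows that $\lambda$ is nonnegative, concave and nondecreasing in
each variable. Also $0<\eta<x<1$, where $x=\max(x_B,x_C)$.

At fixed $a,b,c$, Eq.~(\ref{h}) is the known oscillator integral \cite{rsb}.
The three Gaussians combine into
$\exp[-\frac12S(\bm k-\eta\bm P)^2-\frac12\lambda t]$. The average of a harmonic
polynomial over a spherical Gaussian is its value at the center. After one
integration by parts, the average of $(\bm k-\bm P)\cY_{Lm}(\bm k)$ is
therefore
\[
-(1-\eta)\eta^L\,\bm P\,\cY_{Lm}(\bm P)+S^{-1}\eta^{L-1}\nabla\cY_{Lm}(\bm P).
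\]
We have $\bm\sigma\cdot\hat{\bm P}\,\Omega_{jL}=-\Omega_{jJ}$. The quantity
$\bm\sigma\cdot\nabla(P^L\Omega_{jL})$ vanishes for $J=L+1$ and equals
$-(2L+1)P^{L-1}\Omega_{jJ}$ for $J=L-1$. Hence
\begin{gather}
h_{J=L+1}=P^{L+1}F(t),\qquad h_{J=L-1}=-P^{L-1}Z(t),\qquad Z=(2L+1)G-tF,
\label{amp}\\
F(t)=\int S^{-3/2}\eta^L(1-\eta)\,e^{-\lambda t/2}\,d\omega,\qquad
G(t)=\int S^{-5/2}\eta^{L-1}e^{-\lambda t/2}\,d\omega .\label{FG}
\end{gather}
Here $d\omega=(2\pi)^{3/2}d\rho_Ad\rho_Bd\rho_C$, with $\cY_{00}$ absorbed in
$\rho_B$ and $\rho_C$. The integrals may be interchanged because the measures
are positive and Eq.~(\ref{h}) converges absolutely.

Since $d\omega\ge0$, the functions $F$ and $G$ are strictly positive and
completely monotone. In particular, for every $L$, the amplitude of the lowest
$J=L+1$ state has no node at any $P>0$.

\section{Strong decays of the $3^-(1^3D_3)$ $c\bar s$ state}\label{sec3}

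\subsection{Exact daughter wavefunctions}

By Eqs.~(\ref{width}) and (\ref{amp}), the ratio in case I is
\begin{equation}
\cR_3=\cR_3^0\left[\frac{F(t^*)}{F(t)}\right]^2,\qquad
\cR_3^0=\frac43\,\frac{\Phi^*}{\Phi}\left(\frac{t^*}{t}\right)^3 .
\end{equation}
The mesons $A$, $B$ and $C$ may have three different Cornell-type potentials.

\begin{theorem}\label{t3}
Let $\Lambda=\lambda(\bar a_1,\bar b_2,\bar c_2)$. Then
$0\le-2F'/F\le\Lambda$ for all $t>0$, and so
\begin{equation}\label{R3}
\cR_3^0\le\cR_3\le\cR_3^0\,e^{\Lambda\Delta}.
\end{equation}
\end{theorem}

\pf Let $W=S^{-9/2}U^2(S-U)e^{-\lambda t/2}$ be the integrand of $F$, and take
averages with $W\,d\omega$. By concavity,
$-2F'/F=\av{\lambda}\le\lambda(\av a,\av b,\av c)$.

Let $y$ be one of $a,b,c$, and let $x_y$ be $0,x_B,x_C$ respectively. Since
$\lambda$ is nondecreasing,
\[
y\,\partial_y\ln W\le\frac{2yx_y}{\eta S}+\frac{y(1-x_y)}{(1-\eta)S}
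-\frac{9y}{2S}.
\]
The first term is at most 2 and the second at most 1. If $x_y\ge\eta$, the
second term is at most $y/S$, so the sum is at most 2. If $x_y\le\eta$, the
first term is at most $2y/S$, so the sum is at most 1. Thus $W/a$, $W/b^2$
and $W/c^2$ are nonincreasing in $a$, $b$ and $c$ respectively.

Multiplying a positive measure by a nonincreasing function cannot raise its
mean (Chebyshev's inequality). We apply this to each variable with the other
two fixed. It gives $\av a\le\bar a_1$, $\av b\le\bar b_2$ and
$\av c\le\bar c_2$. \eop

\subsection{Different $D$ and $D^*$ radii}

In case II we fix $b=R_D^2$, $b^*=R_{D^*}^2$ and $c=R_K^2$. Up to a factor
common to both channels, $F=\int\cA\,d\rho_A$ with
\begin{equation}\label{A}
\cA(a)=N\,\frac{a+a_e}{(a+s)^{9/2}}\,
\exp\left[\frac{tU^2}{2(a+s)}-\frac{Qt}{2}\right],\qquad
N=b^{3/4}U^2,\quad a_e=s-U .
\end{equation}
The factor $b^{3/4}$ normalizes $\psi_B$. Let $q(a)=\cA^*(a)/\cA(a)$. This is
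the amplitude ratio for an oscillator parent of radius $\sqrt a$.

\begin{theorem}\label{t4}
Let $\bar a_0\le a_m$. Suppose that $\cA$ and $\cA^*$ are positive and $\cA^*$
is nonincreasing. Suppose also that $\varphi=\ln q$ is increasing and lies
below its tangent at $a_m$. Then
\begin{equation}\label{win}
q(0)\le\frac{\int\cA^*d\rho_A}{\int\cA\,d\rho_A}\le q(a_m).
\end{equation}
\end{theorem}

\pf The lower bound follows from $\cA^*\ge q(0)\cA$. For the upper bound,
average with $\cA^*d\rho_A$. Chebyshev's inequality gives
$\av a\le\bar a_0\le a_m$. The tangent condition then gives
$\av\varphi\le\varphi(a_m)$. By Jensen's inequality, the inverse of the ratio
in Eq.~(\ref{win}) is $\av{e^{-\varphi}}\ge e^{-\av\varphi}\ge1/q(a_m)$. \eop

The hypotheses are checked for our parameters in Appendix B. We obtain
$\cR_3^0q(0)^2\le\cR_3\le\cR_3^0q(a_m)^2$. A scan of the oscillator radius up to
$\sqrt{a_m}$ therefore covers every Cornell-type parent, and
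Theorem~\ref{t2} says where the scan may stop.

\section{Strong decays of the $1^-(1^3D_1)$ $c\bar s$ state}\label{sec4}

\subsection{Exact daughter wavefunctions}

Now $Z=5G-tF$, and
\begin{equation}
\cR_1=\cR_1^0\left[\frac{Z(t^*)}{Z(t)}\right]^2,\qquad
\cR_1^0=\frac12\,\frac{\Phi^*}{\Phi}\,\frac{t^*}{t}.
\end{equation}
The function $Z$ can vanish, so the argument of Theorem~\ref{t3} does not
apply. Its variation is nevertheless controlled by $F$.

\begin{theorem}\label{t5}
Let $\kappa=1+5x/2$ and suppose $t^*\ge5x\Delta/4$. Then
\begin{equation}\label{Z}
tF(t)-t^*F(t^*)\le Z(t^*)-Z(t)\le\kappa\Delta F(t).
\end{equation}
In particular, $|Z(t^*)-Z(t)|\le\kappa\Delta F(t)$ whenever
$F(t^*)/F(t)\le(t+\kappa\Delta)/t^*$.
\end{theorem}

\pf The lower bound holds because $G$ decreases. From $Q\le xU$ we get
$\lambda\le U(x-\eta)\le xU(1-\eta)$. The integrand of $F$ is $U(1-\eta)$ times
that of $G$, so $-2G'\le xF$. Since $F$ is convex, the trapezoid rule gives
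$G(t^*)-G(t)\le\frac14x\Delta[F(t)+F(t^*)]$. Therefore
\[
Z(t^*)-Z(t)\le\kappa\Delta F(t)
-\Big(t^*-\frac{5x\Delta}{4}\Big)\big[F(t^*)-F(t)\big],
\]
and both factors in the last product are nonnegative. \eop

Whenever we compare the $1^3D_1$ and $1^3D_3$ states, we give them the same
radial wavefunction, as in Ref.~\cite{zldz}. At equal masses,
\begin{equation}\label{G13}
\frac{\Gamma_1(DK)}{\Gamma_3(DK)}=\frac{14}{9}\left(\frac{Z}{tF}\right)^2 .
\end{equation}
Theorem~\ref{t5} then becomes a relation among observables:
\begin{equation}\label{obs}
\left|\sqrt{\cR_1/\cR_1^0}-1\right|\le\frac{\kappa\Delta}{t}
\sqrt{\frac{14\,\Gamma_3(DK)}{9\,\Gamma_1(DK)}} .
\end{equation}
It contains no radius, no potential parameter and no $\gamma$.

\subsection{Different $D$ and $D^*$ radii}

In case II the integrand of $Z$ again has the form (\ref{A}), now with
\begin{equation}\label{A1}
N=b^{3/4}U(5-tU),\qquad a_e=s+\frac{tU^2}{5-tU}.
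\end{equation}
All channels considered here have $tU<5$. The integrand is then positive and
Theorem~\ref{t4} applies (Appendix B).

We can also bound Eq.~(\ref{G13}). The ratio $F/G$ is the average of
$\zeta(a)=U-U^2/(a+s)$, weighted by the integrand of $G$. This weight decreases
with $a$, while $\zeta$ is increasing and concave. The inequalities of
Chebyshev and Jensen give
\begin{equation}\label{zeta}
\zeta(0)\le F/G\le\zeta(a_m).
\end{equation}

\section{Strong decays of a state with an arbitrary radial wavefunction}
\label{sec5}

Case III includes radial excitations and states distorted by spin-orbit
forces. Expand $e^{U\bm k\cdot\bm P}$ in modified spherical Bessel functions
$i_l$. The angular integral in Eq.~(\ref{h}) gives
$h=(K,u)\equiv\int k^2K(k)u(k)\,dk$, where
\begin{equation}\label{K}
K(k)=4\pi\Big(\frac{bc}{\pi^2}\Big)^{3/4}e^{-(Qt+sk^2)/2}
\big[P\,i_L(UPk)-k\,i_J(UPk)\big].
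\end{equation}
Let $\Gamma_m$ and $\Gamma_m^*$ be the widths (\ref{width}) with $h=\|K\|$ and
$h^*=\|K^*\|$. Let $\theta$ be the angle between the two real kernels $K$ and
$K^*$. In our applications $0<\theta<\pi/2$. Appendix C gives these quantities
explicitly.

\begin{theorem}\label{t6}
Put $X=\sqrt{\Gamma(DK)/\Gamma_m}$ and $X^*=\sqrt{\Gamma(D^*K)/\Gamma_m^*}$.
A pair of widths arises from some normalized $u$ if and only if
\begin{equation}\label{ell}
X^2+X^{*2}-2XX^*\cos\theta\le\sin^2\theta .
\end{equation}
At a given ratio $\cR$, the largest possible value of
$\Gamma(DK)+\Gamma(D^*K)$ is
\begin{equation}\label{max}
\frac{(1+\cR)\,\Gamma_m\sin^2\theta}{1-2y\cos\theta+y^2},\qquad
y=\sqrt{\cR\,\Gamma_m/\Gamma_m^*}.
\end{equation}
\end{theorem}

\pf Let $\delta$ be the relative phase of $h$ and $h^*$. The projection of $u$
on the span of the two kernels has squared norm
$(X^2+X^{*2}-2XX^*\cos\theta\cos\delta)/\sin^2\theta$. This is at most one,
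which implies Eq.~(\ref{ell}). Conversely, given Eq.~(\ref{ell}), take the
projection with $\delta=0$ and add an orthogonal function to reach unit norm.
Setting $X^*=yX$ gives Eq.~(\ref{max}). \eop

\section{Numerical results}\label{sec6}

All our numbers follow by direct substitution in the formulae above. We take
\[
(m_q,m_s,m_c)=(0.33,\,0.55,\,1.60)\ {\rm GeV},\qquad
(R_D,R_{D^*},R_K)=(2.33,\,2.70,\,2.17)\ {\rm GeV}^{-1}
\]
from Refs.~\cite{cs,song}, so that $x_B=0.829$ and $x_C=0.625$. The kinematic
factors are in Table~\ref{tab1}. Only case III needs $\gamma$. We take
$\gamma=0.4$, which is about $6.9$ in the convention of Ref.~\cite{zldz}.

As a check, we inserted the oscillator parameters of Ref.~\cite{gm} in
Eqs.~(\ref{width}), (\ref{amp}) and (\ref{FG}). This gives $\Gamma_3(DK)=20$
MeV and $\Gamma_1(DK)=94$ MeV, as found there.

\begin{table}[htb]
\begin{tabular}{c|cccc|cc}\hline
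$M_A$ (GeV)&$t$&$t^*$&$\Phi$&$\Phi^*$&$\cR_1^0$&$\cR_3^0$\\\hline
2.860&0.4998&0.3429&0.4262&0.3288&0.2646&0.3321\\
2.714&0.3318&0.1879&0.3152&0.2163&0.1943&--\\\hline
\end{tabular}
\caption{Kinematic factors for $(m_K,m_D,m_{D^*})=(0.496,1.867,2.009)$ GeV.
The quantities $t$ and $\Phi$ are in GeV$^2$.\label{tab1}}
\end{table}

For the string tension we take $\sigma_s=0.162$ GeV$^2$, which is 10\% below
the common value $0.18$ GeV$^2$. The bounds remain valid for any larger tension.
In units of GeV$^{-2}$, Theorem~\ref{t2} gives
\[
\bar a_0<12\equiv a_m,\qquad \bar a_1<12.94,\qquad \bar b_2<15.65,\qquad
\bar c_2<18.89 .
\]
The first bound holds for both kinetic energies and is all that case II needs.
The other three assume the nonrelativistic one and give $\Lambda<5.21$
GeV$^{-2}$. Equation~(\ref{zeta}) gives $1.978<F/G<4.941$ in the same units.
Table~\ref{tab2} collects the resulting intervals and is our main numerical
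result. Lowering $\sigma_s$ to $0.14$ GeV$^2$ would raise the case II upper
limits on $\cR$ by less than 6\%.

\begin{table}[htb]
\begin{tabular}{l|cc|cc|c}\hline
&Ref.~\cite{zldz}&Ref.~\cite{song}&Case I&Case II&Experiment\\\hline
$\cR_3$ at 2860 MeV&0.59&0.55--0.80&0.33--0.76&0.30--0.78&$(1.10\pm0.24)$\\
$\cR_1$ at 2860 MeV&0.17&0.46--0.70&Eq.~(\ref{n1})&0.20--0.71&--\\
$\cR_1$ at 2714 MeV&0.16&--&Eq.~(\ref{n2})&0.15--0.50&$0.91\pm0.18$\\
$\Gamma_1(DK)/\Gamma_3(DK)$ at 2860 MeV&3.8&--&--&1.6--26&--\\\hline
\end{tabular}
\caption{Ratios for pure $1D$ states. Ref.~\cite{zldz} uses one oscillator
radius and $x_B=x_C=\frac12$. Ref.~\cite{song} scans $R_A=2.4$--$3.6$
GeV$^{-1}$, which extends beyond $\sqrt{a_m}=3.46$ GeV$^{-1}$. Our intervals
hold for all Cornell-type potentials with $V'\ge\sigma_s$. The value in
parentheses refers to the unresolved peak.\label{tab2}}
\end{table}

In case I, the condition $t^*\ge5x\Delta/4$ of Theorem~\ref{t5} holds at both
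masses. So does its second condition, because
$F(t^*)/F(t)\le e^{\Lambda\Delta/2}<1.51$ while $(t+\kappa\Delta)/t^*>2.8$.
At 2860 MeV, Eq.~(\ref{obs}) reads
\begin{equation}\label{n1}
\left|\sqrt{\cR_1/0.2646}-1\right|\le1.21\sqrt{\Gamma_3(DK)/\Gamma_1(DK)} .
\end{equation}
At this mass the second condition also follows from $\cR_3<2.7$ alone. Given
that, Eq.~(\ref{n1}) holds for relativistic kinetic energies and screened
potentials as well.

Next consider the pairing allowed in Ref.~\cite{zldz}, with $1^3D_1$ at 2714
MeV and $1^3D_3$ at 2860 MeV. Let $\Sigma_J=\Gamma_J(DK)+\Gamma_J(D^*K)$ and
$t_0=0.3318$ GeV$^2$. Both decays of the $3^-$ state have $t>t_0$, where
Theorem~\ref{t3} gives $F(t)\ge F(t_0)e^{-\Lambda(t-t_0)/2}$. In GeV units, and
dropping the common factor $8\pi\gamma^2$,
\[
\Sigma_3\ge0.01665\,F(t_0)^2,\qquad \Sigma_1=0.06973\,(1+\cR_1)\,Z(t_0)^2 .
\]
Theorem~\ref{t5}, with $\kappa\Delta=0.4421$, then gives
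\begin{equation}\label{n2}
\frac{\Sigma_3}{\Sigma_1}\ge1.22\,
\frac{\big(\sqrt{\cR_1/0.1943}-1\big)^2}{1+\cR_1}.
\end{equation}

The parameters of the ellipse in case III are listed in Table~\ref{tab3}.

\begin{table}[htb]
\begin{tabular}{cc|ccc}\hline
State&$M_A$ (MeV)&$\Gamma_m$ (MeV)&$\Gamma_m^*$ (MeV)&$\sin^2\theta$\\\hline
$^3D_3$&2860&40.3&29.9&0.0564\\
$^3D_1$&2860&114&56.4&0.0788\\
$^3D_1$&2714&121&47.9&0.0785\\
$^3S_1$&2714&203&257&0.0619\\\hline
\end{tabular}
\caption{The largest $DK$ and $D^*K$ widths over all radial wavefunctions of
the parent, and the angle in Eq.~(\ref{ell}). The widths scale as
$(\gamma/0.4)^2$.\label{tab3}}
\end{table}

\section{Discussions}\label{sec7}

Suppose first that $D_{s1}^*(2700)$ is the $1^3D_1$ state. In case II its ratio
is below $0.50$, at least 2.3 standard deviations under the measurement. In
case I, $\cR_1=0.91$ requires $\Sigma_3/\Sigma_1>0.86$, whereas the ratio of the
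total widths is $0.43\pm0.09$. In case III, $\cR=0.91$ allows at most 47 MeV for
the two kaon modes together, against a total width of $122\pm10$ MeV. The
corresponding limit for a $^3S_1$ state is above 300 MeV.

Lowering $\cR$ by one standard deviation relaxes $0.86$ to $0.62$, and 47 MeV
to 70 MeV. The pure $D$-wave assignment is thus disfavored, but present data do
not exclude it decisively. That it is disfavored was known from particular
calculations \cite{colangelo,song}. Our bounds show that a different
Cornell-type potential for the parent cannot remove the discrepancy.

Suppose next that $D_{s1}^*(2860)$ is the $1^3D_1$ state. Yu and Geng \cite{yu}
find $\cR_1=0.242$ at leading order without mixing, and $0.911$ in their fit
with $2S$--$1D$ mixing. They note that a large value could come from mixing or
from spin-symmetry breaking. Case II limits the second effect within the
$^3P_0$ model. Ratios up to about $0.7$ need not signal mixing, while a ratio
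near $0.9$ cannot come from a pure $1^3D_1$ state.

Finally, if $D_{s3}^*(2860)$ is the $1^3D_3$ state, then $\cR_3<0.78$ in cases I
and II. In case II the same limit holds for any incoherent sum of the two pure
$1D$ signals, whatever their production rates. Babar's value is 1.3 standard
deviations higher. If its central value is confirmed, at least 29\% of the
$D^*K$ peak needs another source in this model. Candidates are a mixed vector
state and the $2^-$ states proposed in Ref.~\cite{overlap}. The restriction to
potential-model wavefunctions matters here: by Eq.~(\ref{max}), an arbitrary
wavefunction can give $\cR_3=1.10$ with $\Sigma_3\approx41$ MeV.

These bounds concern the $^3P_0$ model with the stated masses, evaluated at the
resonance mass and without coupled channels. They do not estimate the error of
the model itself. Spin-orbit terms, repulsive hyperfine terms and
momentum-dependent potentials generally lie outside Eq.~(\ref{class}). We have
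no bound for daughters that are both non-Gaussian and different for $D$ and
$D^*$.

Separate measurements of $\cR_1$ and $\cR_3$ at 2.86 GeV would test
Table~\ref{tab2}. Together with the $DK$ widths they would also test
Eq.~(\ref{n1}).

\section*{Appendix A: Proof of Theorem \ref{t2}}

We take moments of the eigenvalue equation, as in the method of Handy and
Bessis \cite{hb}. They are finite because $f$ decays exponentially. This follows
from the Combes--Thomas argument \cite{ct}, since $T$ is analytic in a strip
around real momenta and the eigenvalue is discrete.

By Theorem~\ref{t1}, $f(r)=\int a^{-d/2}e^{-r^2/2a}d\rho(a)$. Let
$\av{\cdot}_n$ be the average with the positive weight $r^{2n}f(r)\,d^dr$, and
put $D=d+2n$. Gaussian integration gives
\[
\av{r^2}_n=D\,\bar a_n,\qquad \av r_n=\chi_D\frac{M_{n+1/2}}{M_n},\qquad
\chi_D=\frac{\sqrt2\,\Gamma(\frac{D+1}2)}{\Gamma(\frac D2)} .
\]

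For $T=k^2/2\mu$, multiply $Hf=Ef$ by $r^{2n}$ and integrate. Using
$\nabla^2r^{2n}=2n(D-2)r^{2n-2}$, we get $\av V_0=E$ and
$\av V_n=E+n/(\mu\bar a_{n-1})$ for $n\ge1$. The moments $M_n$ are log-convex
in $n$, so $\bar a_{n-1}\le\bar a_n$. Hence
\begin{equation}\label{up}
\av V_{n+1}-\av V_n\le\frac{1}{\mu\bar a_n}.
\end{equation}
For the relativistic $T$, evaluate $T\hat f$ and its Laplacian at $k=0$. This
gives $\int Tf=T(0)\int f$ and $\int r^2Tf=T(0)\int r^2f-(d/\mu)\int f$. So
Eq.~(\ref{up}) holds for $n=0$, with equality.

Since $V-\sigma_sr$ is nondecreasing, Chebyshev's inequality gives
\[
\av V_{n+1}-\av V_n\ge\sigma_s\big(\av r_{n+1}-\av r_n\big).
\]
Log-convexity also gives
$M_{n+1/2}/M_n\le\sqrt{\bar a_n}\le M_{n+3/2}/M_{n+1}$. With
$\chi_{D+2}=\chi_D(D+1)/D$ we obtain
$\av r_{n+1}-\av r_n\ge\chi_D\sqrt{\bar a_n}/D$. Together with Eq.~(\ref{up})
this yields $\bar a_n^{3/2}\le D/(\mu\sigma_s\chi_D)$, which is
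Eq.~(\ref{size}). \eop

\section*{Appendix B: The hypotheses of Theorem \ref{t4}}

We use GeV units and write $g=tU^2/2$. The daughters give
$(s,U,Q)=(10.138,\,7.444,\,5.571)$ and
$(s^*,U^*,Q^*)=(11.999,\,8.987,\,6.850)$. Equations (\ref{A}) and (\ref{A1})
then give
\begin{center}
\begin{tabular}{c|cccc|cc}\hline
&$a_e$&$a_e^*$&$g$&$g^*$&$q(0)$&$q(12)$\\\hline
$3^-$ at 2860 MeV&2.694&3.012&13.85&13.85&0.958&1.530\\
$1^-$ at 2860 MeV&31.78&26.43&13.85&13.85&0.885&1.633\\
$1^-$ at 2714 MeV&17.40&16.58&9.19&7.59&0.885&1.597\\\hline
\end{tabular}
\end{center}
In each row $\frac92a_e^*>s^*$, so $\cA^*$ decreases.

Up to a constant, $\varphi=\varphi_0+\varphi_1$ with
\[
\varphi_0=\frac92\ln\frac{S}{S^*}+\frac{g^*}{S^*}-\frac gS,\qquad
\varphi_1=\ln\frac{a+a_e^*}{a+a_e}.
\]
Put $\epsilon=S^*-S=1.861$. Since $g-g^*>-0.1$,
\[
\varphi_0'\ge\frac{\frac92\epsilon+g-g^*}{S^{*2}}>0,\qquad
-\varphi_0''\ge\frac{9\epsilon+2(g-g^*)}{S^{*3}}>\frac{16.5}{S^{*3}} .
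\]
For the $1^-$ states $a_e^*<a_e$. Then $\varphi_1$ is also increasing and
concave, and the hypotheses follow.

For the $3^-$ state,
\[
S^{*3}\varphi_1''=(a_e^*-a_e)\,\frac{S^*}{a+a_e}\,\frac{S^*}{a+a_e^*}
\left(\frac{S^*}{a+a_e}+\frac{S^*}{a+a_e^*}\right).
\]
This decreases with $a$ and is below $15.4$ at $a=2$. So $\varphi$ is concave
on $[2,\infty)$. It is increasing there because $\varphi'\to0$ at infinity.
On $[0,2]$ we have
\[
\varphi'\ge\varphi_0'(2)+\varphi_1'(0)>0.072-0.040>0.019>\varphi'(12).
\]
Thus $\varphi'>0$ everywhere, and $\varphi'(a)-\varphi'(12)$ has the sign of
$12-a$. This is the tangent condition. The same argument applies to any
$a_m\ge12$.

\section*{Appendix C: Scalar products of the kernels}

Put $\alpha=UP$. Let $\nu=L$ for $J=L+1$ and $\nu=-L-1$ for $J=L-1$. By the
Bessel recursion relations, the bracket in Eq.~(\ref{K}) equals
$\alpha^{-1}(tU+\nu-\alpha\partial_\alpha)\,i_L(\alpha k)$.

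For two channels $1$ and $2$, let $p=(s_1+s_2)/2$ and
$z=\alpha_1\alpha_2/2p$. Weber's second exponential integral \cite{watson}
reads
\[
\int_0^\infty k^2e^{-pk^2}i_L(\alpha_1k)\,i_L(\alpha_2k)\,dk
=\frac{\sqrt\pi}{4p^{3/2}}\,e^{(\alpha_1^2+\alpha_2^2)/4p}\,i_L(z).
\]
We apply the two differential operators to the power series of $i_L(z)$. With
$Y_i=t_iU_i+\nu-L-\alpha_i^2/2p$, the result is
\begin{gather*}
(K_1,K_2)=\frac{2\,(b_1b_2c^2)^{3/4}\,z^{L-1}}{\sqrt\pi\,p^{5/2}\,(2L+1)!!}\,
\exp\left[\frac{\alpha_1^2+\alpha_2^2}{4p}-\frac{Q_1t_1+Q_2t_2}{2}\right]I_{12},
\\
I_{12}=\sum_{n\ge0}(Y_1-2n)(Y_2-2n)\,
\frac{(2L+1)!!\;z^{2n}}{2^n\,n!\,(2L+2n+1)!!}.
\end{gather*}
Here $z<1.4$, and five terms give the accuracy quoted. Let channel 1 be $DK$
and channel 2 be $D^*K$. For the four rows of Table~\ref{tab3}, the values of
$(I_{11},I_{22},I_{12})$ are $(5.583,3.732,4.529)$, $(10.194,12.069,10.875)$,
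$(13.624,16.581,14.777)$ and $(2.5054,1.1874,1.6989)$.

\end{document}
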